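\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{Generalized Clifford configurations of arbitrary order.\\
Classification and incidence geometry of the quaternionic multi-ratio condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generalized Clifford configurations of Schief and Konopelchenko consist of six points and eight circles in $\R^4$. We extend them to the layers of Clifford's whole chain, in any dimension, and classify those which do not lie on a 2-sphere. They span a 4-sphere and are governed by the quaternionic multi-ratio condition. If some circle carries five points of a configuration which does not lie in a 3-sphere, the defining angle condition follows from the incidences alone. The number five is optimal. If some circle carries nine points, it suffices that the configuration does not lie on a 2-sphere.

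\medskip\noindent
{\bf Keywords:} Clifford configurations; quaternions; multi-ratios; Veronese surface; incidence theorems
\end{abstract}

\section{Introduction}

Clifford (1871) found that $n$ generic circles through a point of the plane generate a closed figure $\C_n$ of $2^{n-1}$ points and $2^{n-1}$ circles. Godt (1896) and Ziegenbein (1941) observed that the circles meet at the same angles at all points of this figure. Analogues involving spheres of higher dimension are described by Longuet-Higgins (1972). The subject entered soliton theory when Konopelchenko \& Schief (2002) recognized in $\C_4$ the discrete Schwarzian Kadomtsev--Petviashvili (dSKP) equation.

Schief \& Konopelchenko (2009) removed two opposite points from $\C_4$ and took the Godt--Ziegenbein property as a definition. Their main theorem states that six points and eight circles in $\R^4$, arranged like the vertices and faces of an octahedron, have this property exactly when the points obey one of two quaternionic multi-ratio conditions. These conditions are the local form of the quaternionic dSKP equation (Bogdanov \& Konopelchenko 1998).

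The equation has since been placed on the root lattices of type $A$, by Doliwa (2010, 2011) in projective geometry and by King \& Schief (2012) in the geometry of circles on the plane. The planar configurations $\C_n$ also occur in the study of its singularities (Affolter {\it et al.} 2022). Doliwa \& Kosiorek (2019) identified the multi-ratio condition over any division ring with the notion of a quadrangular set. Their interpretation by circles requires an additional point common to four of the circles, and this point is absent in the generic quaternionic case. To our knowledge, two questions have remained untreated: whether the non-planar octahedron begins a chain, as $\C_4$ does, and whether the angle condition has to be assumed at all.

Here we answer both. A configuration of type $(k,n)$ has a point for each $k$-subset of $\{1,\ldots,n\}$ and a circle for each subset with $k\pm1$ elements (\S\S 2, 3). The octahedron is the type $(2,4)$. For every type and in every dimension, we obtain the following results on configurations which do not lie on a 2-sphere.

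In \S 5, those with the Godt--Ziegenbein property are classified and given by explicit formulae. They correspond to $n$ directions in $\R^3$, no three coplanar. The directions are otherwise arbitrary if $k=2$ or $k=n-2$, and lie on a quadric cone in all other cases.

In \S 6, we prove the main result, theorem \ref{main}. The Godt--Ziegenbein property is equivalent to the multi-ratio condition on all octahedra of the configuration, and also to that condition on a single octahedron. Moreover, except for the types $(2,4)$, $(2,5)$, $(3,5)$ and $(3,6)$, {\em every} configuration which does not lie in a 3-sphere has these properties. All four exceptions are genuine. If a circle carries nine points, the assumption on 3-spheres can be dropped. The final section concerns the associated lattices.

\section{The classical $\C_n$ Clifford configuration}

The points $P_A$ of $\C_n$ are indexed by the even subsets of $[n]=\{1,\ldots,n\}$ and its circles $S_C$ by the odd subsets. A point lies on a circle if the two subsets differ by one element. Thus the circles through $P_A$ are the $S_{A\triangle\{a\}}$, $a\in[n]$, where $\triangle$ is the symmetric difference. The Godt--Ziegenbein property says that the angle between the circles with labels $a$ and $b$ does not depend on $A$.

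As long as its points are distinct, the complete figure cannot leave a 2-sphere. Indeed, if $P_\emptyset$ is sent to infinity, the circles through it become lines which meet pairwise in distinct points. These lines are coplanar, and each further circle has three points in their plane by induction. We therefore retain one {\em layer}, consisting of the subsets with $k-1$, $k$ and $k+1$ elements. By the symmetry of the hypercube, layers occur in $\C_n$ for odd as well as even $k$.

\section{Configurations of type $(k,n)$. Definitions and notation}

We work in $\Sp^d=\R^d\cup\{\infty\}$, where $d\ge4$ without loss of generality. Lines count as circles and affine subspaces as spheres. A set is called {\em planar} if it lies on a 2-sphere.

Points of $\Sp^d$ are null lines in $\R^{d+1,1}$ (see Hertrich-Jeromin 2003). Their {\em lifts} are taken in the forward half of the null cone, so that
\[
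\rho(p,q)=\sqrt{-2\langle p,q\rangle}
\]
is positive for distinct points. We use three standard facts.
\begin{itemize}
\item The lifts of two or more distinct points span a Lorentzian subspace. It has dimension $m+2$ if the points span an $m$-sphere.
\item Two labelled finite sets are M\"obius equivalent if and only if their lifts can be scaled so as to have the same Gram matrix.
\item If $p_0$ is sent to infinity, Euclidean distances are proportional to
\begin{equation}\label{dist}
\frac{\rho(p,q)}{\rho(p_0,p)\,\rho(p_0,q)}.
\end{equation}
\end{itemize}
The {\em distance} between two $k$-subsets $A,B$ of $[n]$ is $|A\setminus B|$.

\begin{definition}{\bf (Point-circle configurations)}
Let $2\le k\le n-2$. A {\em configuration of type $(k,n)$} consists of points $P_A$ for $|A|=k$ and circles $S_C$ for $|C|=k\pm1$, where $A,C\subset[n]$, such that $P_A\in S_C$ whenever $A\subset C$ or $C\subset A$. Points whose index sets have distance $1$ or $2$ are required to be distinct. The circle $S_{A\triangle\{a\}}$ has {\em label} $a$ at $P_A$.
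\end{definition}

The largest number of points prescribed on one circle is
\[
r=\max(k,n-k)+1.
\]
A configuration of type $(2,n)$ amounts to $n$ circles $S_a$ which meet pairwise in distinct points $P_{ab}$. Replacing all index sets by their complements turns type $(k,n)$ into type $(n-k,n)$ and preserves labels. For disjoint $D,E\subset[n]$ with $2\le k-|D|\le|E|-2$, the sets $A$ with $D\subset A\subset D\cup E$ form a subconfiguration of type $(k-|D|,|E|)$. Subconfigurations of type $(2,4)$ are called {\em octahedra}.

\begin{definition}{\bf (Generalized Clifford configurations)}
A configuration is a {\em generalized Clifford configuration} if, at each point, one can choose unit tangent vectors to the circles with labels $1,\ldots,n$ whose Gram matrix $\Gamma$ is the same for all points.
\end{definition}

The matrix $\Gamma$ is defined up to changing the signs of the vectors. For type $(2,4)$, this is the definition of Schief \& Konopelchenko (2009), except that no orientation convention is imposed. The property passes to subconfigurations and complements.

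For $i\in A$ and $j\notin A$, put $A_{ij}=(A\setminus\{i\})\cup\{j\}$. If $P_A$ is sent to infinity, the circle with label $a$ becomes a line $\ell_a$, and $\ell_i$ meets $\ell_j$ in the image $x_{ij}$ of $P_{A_{ij}}$. The points $x_{ij}$ are distinct. We call this figure, defined up to similarity, the {\em star} of $A$. Its lines make the same angles as the circles at $P_A$.

Each octahedron containing $A$ gives a quadrilateral $x_{ij},x_{ij'},x_{i'j'},x_{i'j}$ in the star. Every line of the star meets two opposite sides of it in distinct points. Hence the quadrilateral has the same affine span as the whole star, and this span has dimension at most three.

\begin{lemma}\label{gen}{\bf (Generation by an octahedron)}
A configuration spans the same sphere as any one of its octahedra, and so lies in a 4-sphere. Two configurations coincide if they agree on an octahedron and have equal cross-ratios on all corresponding circles.
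\end{lemma}

\begin{proof}
Let $\mathcal A$ be a family of $k$-sets which contains an octahedron, and which contains all sets incident with a circle as soon as it contains three of them. Both assertions follow if we show that $\mathcal A$ contains every $k$-set.

Let $A$ be a vertex of the octahedron, and let $i,i'\in A$ and $j,j'\notin A$ be its four labels. The circles with labels $i,i'$ at $P_A$ carry three members of $\mathcal A$. Consequently, so does each circle with a label outside $A$. Thus $\mathcal A$ contains all sets at distance $1$ from $A$.

Two adjacent sets at distance $2$ from $A$ lie on a circle which also carries two sets at distance $1$. The sets at distance $2$ are connected under adjacency, and one of them is in the octahedron. Hence all belong to $\mathcal A$.

Finally, let $B$ have distance $s\ge3$ from $A$ and let $b\in B\setminus A$. The circle $S_{B\setminus\{b\}}$ carries $B$ and $s$ sets at distance $s-1$. Induction completes the proof.
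\end{proof}

\section{Quaternions, multi-ratios and the Veronese surface}

A non-zero vector $(a,b)\in\HH^2$ represents the point $[a,b]=ab^{-1}$ of $\Sp^4=\HH\cup\{\infty\}$. The group $GL(2,\HH)$ and quaternionic conjugation generate the M\"obius group. We identify $\R^{5,1}$ with the triples $(x,u,v)\in\HH\times\R\times\R$, with quadratic form $|x|^2-uv$. Then $[a,b]$ has the lift
\begin{equation}\label{lift}
(a\bar b,\,|a|^2,\,|b|^2).
\end{equation}

The two multi-ratios of six quaternions are
\begin{align*}
M&=(P_1-P_2)(P_2-P_3)^{-1}(P_3-P_4)(P_4-P_5)^{-1}(P_5-P_6)(P_6-P_1)^{-1},\\
\tilde M&=(P_1-P_6)^{-1}(P_6-P_5)(P_5-P_4)^{-1}(P_4-P_3)(P_3-P_2)^{-1}(P_2-P_1).
\end{align*}
The {\em multi-ratio conditions} on an octahedron are
\begin{align}
M(P_{14},P_{12},P_{24},P_{23},P_{34},P_{13})&=-1,\label{M1}\\
\tilde M(P_{14},P_{12},P_{24},P_{23},P_{34},P_{13})&=-1.\label{M2}
\end{align}
Conjugation interchanges them. So does passage to complements, which shifts the arguments cyclically by three places.

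The next lemma is a form of the description by projected Veblen configurations in Doliwa \& Kosiorek (2019).

\begin{lemma}\label{proj}
Six distinct quaternions $P_{ab}$ obey (\ref{M1}) if and only if $P_{ab}=[Lw_{ab}]$, where $L:\R^3\to\HH^2$ is real-linear and the $w_{ab}$ represent the intersections of four lines in general position in $\R P^2$.
\end{lemma}

\begin{proof}
Write the lines as $v_a^\perp$ with $\sum v_a=0$, and take $w_{ab}=v_a\times v_b$. Then $w_{12},w_{13},w_{23}$ form a basis, $w_{ab}=-w_{ba}$ and $\sum_bw_{ab}=0$. Put $Lw_{ab}=(P_{ab}y_{ab},y_{ab})$. The map $L$ exists precisely when there are non-zero $y_{ab}=-y_{ba}$ with
\[
\sum_{b\ne a}y_{ab}=\sum_{b\ne a}P_{ab}y_{ab}=0,\qquad a=1,2,3.
\]
Elimination of the $y_{a4}$ leaves
\begin{align*}
(P_{34}-P_{13})y_{13}&=(P_{23}-P_{34})y_{23},\\
(P_{24}-P_{23})y_{23}&=-(P_{12}-P_{24})y_{12},\\
(P_{14}-P_{12})y_{12}&=(P_{13}-P_{14})y_{13}.
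\end{align*}
This cyclic system has a non-zero solution exactly when (\ref{M1}) holds. All $y_{ab}$ are then non-zero because the points are distinct.
\end{proof}

In particular, (\ref{M1}) is invariant under $GL(2,\HH)$ and under permutations of the labels, and makes sense if a point is at infinity.

The {\em Veronese surface} is the image of
\[
\Phi:\R P^2\to\Sp^4,\qquad \Phi(w)=[\,w_1+w_3\mathbf{i},\;w_2+w_3\mathbf{j}\,].
\]
This quaternionic form is recorded in Koll\'ar (2016), where it is attributed to Skopenkov. The lift (\ref{lift}) is
\[
\varphi_0(w)=(w_1w_2+w_2w_3\mathbf{i}-w_1w_3\mathbf{j}-w_3^2\mathbf{k},\;w_1^2+w_3^2,\;w_2^2+w_3^2).
\]
Its six components form a basis of the quadratic forms in $w$, and expansion gives
\begin{equation}\label{cross}
\rho(\varphi_0(w),\varphi_0(w'))=|w\times w'|.
\end{equation}
The map $\Phi$ is injective and takes lines to circles.

Let $\nu_1,\ldots,\nu_n\in\R^3$ be unit vectors {\em in general position}, meaning that any three are independent. The points
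\begin{equation}\label{ver}
P_{ab}=\Phi(\nu_a\times\nu_b)
\end{equation}
form a configuration of type $(2,n)$, which we call the {\em Veronese configuration} $\mathcal V(\nu)$. It spans $\Sp^4$, since no conic contains the six vertices of a complete quadrilateral. By lemma \ref{proj}, all its octahedra obey (\ref{M1}).

\begin{lemma}\label{verangle}
$\mathcal V(\nu)$ is a generalized Clifford configuration with $\Gamma_{ab}=\nu_a\cdot\nu_b$.
\end{lemma}

\begin{proof}
By symmetry, it suffices to examine the star of $\{1,2\}$. Write $\nu_1\times\nu_2=\sigma e$ with $|e|=1$. The points of $S_1$ and $S_2$ other than $P_{12}=\Phi(e)$ are represented by
\[
w=e\times\nu_1+se,\qquad w'=e\times\nu_2+s'e.
\]
Here $|e\times w|=|e\times w'|=1$ and
\[
w\times w'=(s'\nu_1+\sigma e)-s\nu_2.
\]
For two points of the same circle, the cross product has length equal to the difference of their parameters. By (\ref{dist}) and (\ref{cross}), the star is therefore realized by $w\mapsto s\nu_2$ and $w'\mapsto s'\nu_1+\sigma e$.

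The circles $S_2$ and $S_1$, whose labels are $1$ and $2$, thus have directions $\nu_1$ and $\nu_2$. If $w,w'$ represent $P_{1m},P_{2m}$, both are orthogonal to $\nu_m$. The vector $w\times w'$ joining their images is then parallel to $\nu_m$.
\end{proof}

The uniqueness of the Veronese surface in a sphere is known (Koll\'ar 2016). We include a proof of the version needed here.

\begin{lemma}\label{quad}
Let $\varphi:\R^3\to\R^{d+1,1}$ be a homogeneous quadratic map whose non-zero values are forward null vectors and span a space of dimension at least five. After a linear change of $w$, the map $\varphi$ satisfies (\ref{cross}).
\end{lemma}

\begin{proof}
The function $-2\langle\varphi(w),\varphi(w')\rangle$ is symmetric, quadratic in each argument, and zero for $w=w'$. Such functions form the kernel of a surjection from a space of dimension $21$ onto the $15$-dimensional space of ternary quartics. They are therefore exactly the functions $\beta(w\times w')$ with $\beta$ a quadratic form. In our case $\beta\ge0$.

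If $\beta$ were degenerate, we could choose coordinates with $\beta(z)=\epsilon_1z_1^2+\epsilon_2z_2^2$. Then $\beta(w\times w')$ would be a bilinear form in the four quantities
\[
\epsilon_1w_2^2+\epsilon_2w_1^2,\quad w_3^2,\quad w_1w_3,\quad w_2w_3
\]
and their primed counterparts. This is impossible, since the values of $\varphi$ span a non-degenerate space of dimension at least five. So $\beta$ is positive definite, and a linear change of $w$ makes it Euclidean.
\end{proof}

\begin{corollary}\label{mv}
A non-planar octahedron which obeys (\ref{M1}) or (\ref{M2}) is M\"obius equivalent to a Veronese configuration.
\end{corollary}

\begin{proof}
After conjugation, if necessary, (\ref{M1}) holds. Apply lemma \ref{quad} to the lift (\ref{lift}) of $Lw$, with $L$ as in lemma \ref{proj}.
\end{proof}

\section{Existence and algebraic description of generalized Clifford configurations}

\begin{theorem}\label{uniq}{\bf (Uniqueness)}
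The matrix $\Gamma$ of a non-planar generalized Clifford configuration is the Gram matrix of unit vectors $\nu_1,\ldots,\nu_n$ in general position in $\R^3$. It determines the configuration up to M\"obius transformations.
\end{theorem}

\begin{proof}
The rank of $\Gamma$ is the dimension of each star, so it is at most three. If it is one, all circles through each point coincide, and the configuration lies on a circle.

Suppose that the rank is two. Choose $i\in A$ and $j\notin A$ with $\ell_i\ne\ell_j$. The circles through $P_A$ span a 2-sphere, and so do those through $P_{A_{ij}}$. These spheres share two distinct circles and hence coincide. They contain every octahedron through $A$ and $A_{ij}$, so the configuration is planar by lemma \ref{gen}.

Thus the rank is three and every quadrilateral of every star is skew. The four side vectors of such a quadrilateral are non-zero multiples of the corresponding $\nu_a$, sum to zero and span $\R^3$. Any three of them are therefore independent. Since any four labels occur in some quadrilateral, the $\nu_a$ are in general position.

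The linear relation between four of the $\nu_a$ is unique up to a factor. So $\Gamma$ determines the quadrilateral up to similarity. Each remaining line of the star is the unique transversal, with prescribed direction, of two opposite sides. Hence $\Gamma$ determines every star up to similarity. In particular, it determines all cross-ratios on all circles, and the M\"obius class of any five points of an octahedron.

Now compare corresponding octahedra of two configurations with the same $\Gamma$. Let $\tau_{PQ}>0$ be the quotient of corresponding off-diagonal entries of the Gram matrices of their lifts. On each set of five points, $\tau_{PQ}=s_Ps_Q$ with positive $s_P$. The formula $s_P^2=\tau_{PQ}\tau_{PR}/\tau_{QR}$ shows that $s_P$ is the same for all such sets containing $P$, because any two share four points. The two octahedra are thus M\"obius equivalent, and lemma \ref{gen} extends the equivalence to the configurations.
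\end{proof}

By lemma \ref{verangle}, it follows that the non-planar generalized Clifford configurations of type $(2,n)$ are exactly the M\"obius images of Veronese configurations.

For the other types, choose $\gamma_0,\gamma_1\in\HH$ such that $1,\gamma_0,\gamma_1$ are linearly independent over $\R$, and put
\[
N(t)=t^2-t\gamma_1-\gamma_0,\qquad
X=\begin{pmatrix}0&\gamma_0\\1&\gamma_1\end{pmatrix}.
\]
For real $t$, the matrices $t-X$ commute, and they are invertible because $N(t)\neq0$. Given distinct real numbers $t_1,\ldots,t_n$, define
\begin{equation}\label{model}
P_A=g_A(\infty),\qquad g_A=\prod_{a\in A}(t_a-X).
\end{equation}

\begin{lemma}\label{cone}
The points (\ref{model}) form a non-planar generalized Clifford configuration of type $(k,n)$ with $\nu_a=N(t_a)/|N(t_a)|$. All its octahedra obey (\ref{M1}).
\end{lemma}

\begin{proof}
The matrix $s-X$ maps the column $(s-\gamma_1,1)$ to $(N(s),0)$. For $s\ne t$, this gives
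\begin{equation}\label{ruled}
x(s,t):=(t-X)(s-X)^{-1}(\infty)=\frac{N(s)}{t-s}+s-\gamma_1=\frac{N(t)}{t-s}-t.
\end{equation}
The M\"obius transformation $g_A^{-1}$ sends $P_A$ to $\infty$ and $P_{A_{ij}}$ to $x(t_i,t_j)$. By (\ref{ruled}), the latter points lie on a line of direction $N(t_i)$ for fixed $i$, and on a line of direction $N(t_j)$ for fixed $j$. This gives all the required circles, with angles independent of $A$.

The vectors $N(t_a)$ are in general position by Vandermonde's determinant. Hence the points $x(t_i,t_j)$ are distinct and the configuration is non-planar. Any two index sets at distance $2$ have a common neighbour $A$, so all required pairs of points are distinct.

Finally, the points of an octahedron are $P_{D\cup\{a,b\}}=[Lf_{ab}]$, where
\[
f_{ab}(z)=(t_a-z)(t_b-z),\qquad Lf=g_Df(X)\begin{pmatrix}1\\0\end{pmatrix}.
\]
The map $L$ is real-linear on the real polynomials of degree at most two, and $f_{ab}$ is the intersection of the lines $f(t_a)=0$ and $f(t_b)=0$. So lemma \ref{proj} applies.
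\end{proof}

\begin{theorem}\label{class}{\bf (Classification)}
The M\"obius classes of non-planar generalized Clifford configurations of type $(k,n)$ correspond bijectively to the $O(3)$-classes of the following ordered $n$-tuples of directions $\R\nu_a$ in general position in $\R^3$.
\begin{enumerate}
\item If $k=2$ or $k=n-2$, all such tuples occur. The configurations are given by (\ref{ver}) or its complement and depend on $2n-3$ parameters.
\item If $3\le k\le n-3$, exactly the tuples lying on a quadric cone occur. The configurations are given by (\ref{model}) and depend on $n+2$ parameters.
\end{enumerate}
Each of these configurations spans a 4-sphere, and all its octahedra obey the same multi-ratio condition.
\end{theorem}

\begin{proof}
The first case follows from theorem \ref{uniq} and lemma \ref{verangle}.

In the second case, consider the star of $A$. The lines $\ell_i$, $i\in A$, are pairwise skew, and three of them determine a smooth quadric. This quadric contains each $\ell_j$, $j\notin A$, which meets it in three points. As $n-k\ge3$, it then contains every $\ell_i$. The $n$ directions therefore lie on its conic at infinity. The conic is non-degenerate, since it contains $n\ge6$ points with no three collinear.

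Conversely, let $n\ge 6$ directions in general position lie on a conic. Parametrize the conic by a quadratic polynomial $N(t)$ with independent coefficients in $\R^3$, so that the directions have finite parameters $t_a$. After scaling $N$, we can embed $\R^3$ isometrically in $\HH$ so that the leading coefficient becomes $1$. Lemma \ref{cone} then realizes the directions, and theorem \ref{uniq} shows that there is no other realization. A conic with $n$ points on it, modulo $O(3)$, depends on $5+n-3$ parameters.

Every octahedron is equivalent to a Veronese configuration and so spans a 4-sphere. The multi-ratio conditions have been verified for (\ref{ver}) and (\ref{model}), and complementation interchanges them.
\end{proof}

As in Clifford's construction, the figure is generated by the circles through one point.

\begin{corollary}{\bf (Chain theorem)}
Let $n$ circles in $\Sp^4$ pass through a point $P$, with no three tangents at $P$ coplanar. Let $2\le k\le n-2$. Suppose that each of the first $k$ circles meets each of the others in a second point, and that these $k(n-k)$ points are distinct. Then the circles, with their labels, are the circles through $P_{[k]}=P$ of exactly two generalized Clifford configurations of type $(k,n)$ in $\Sp^4$. The two are mirror images in the 3-sphere spanned by the given circles.
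\end{corollary}

\begin{proof}
Send $P$ to infinity. The arguments on stars in the last two proofs use only the incidences and the general position of the directions. They show that the directions are among those of theorem \ref{class}, and that the given lines are similar to the star of the corresponding configuration. This proves existence.

Any two solutions are related by a M\"obius transformation which fixes five points spanning the 3-sphere. Such a transformation is the identity or the reflection in that sphere. The reflection yields a different solution, since a solution spans $\Sp^4$.
\end{proof}

For type $(2,4)$, this is the pair of configurations found by Schief \& Konopelchenko (2009).

\section{Incidence theorems}

We now show that, apart from four types, the angles need not be prescribed.

\begin{theorem}\label{main}{\bf (Multi-ratio and incidence description)}
Let $\C$ be a non-planar configuration of type $(k,n)$ in $\Sp^d$, and let $r=\max(k,n-k)+1$. Identify a 4-sphere containing $\C$ with $\HH\cup\{\infty\}$. The following are equivalent:
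\begin{itemize}
\item[(a)] $\C$ is a generalized Clifford configuration;
\item[(b)] all octahedra of $\C$ obey (\ref{M1}), or all obey (\ref{M2});
\item[(c)] some octahedron of $\C$ obeys (\ref{M1}) or (\ref{M2}).
\end{itemize}
These statements hold automatically in each of the following cases:
\begin{itemize}
\item[(i)] $r\ge5$ and $\C$ does not lie in a 3-sphere;
\item[(ii)] $r\ge9$.
\end{itemize}
For each type with $r\le4$, namely $(2,4)$, $(2,5)$, $(3,5)$ and $(3,6)$, there is a configuration which spans a 4-sphere and for which they fail.
\end{theorem}

The proof rests on two lemmas about circles which meet pairwise. The first is an analogue, for a union of circles, of Castelnuovo's theorem that curves of maximal genus and sufficiently large degree lie on surfaces of minimal degree (see Eisenbud \& Harris 1982). It is also related to Morin's classification of continuous families of pairwise incident planes (see O'Grady 2010). Neither result is used.

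\begin{lemma}\label{six}{\bf (Six circles)}
Let a configuration of type $(2,n)$ span a 4-sphere. If $n\ge6$, or if one of its octahedra is a generalized Clifford configuration, then it is M\"obius equivalent to a Veronese configuration.
\end{lemma}

\begin{proof}
Let $V$ be the six-dimensional span of the lifts, and let $\Pi_a$ be the three-dimensional span of the circle $S_a$. The circles $S_1,S_2,S_3$ contain an octahedron, so $\Pi_1+\Pi_2+\Pi_3=V$ by lemma \ref{gen}. Call a map
\[
\varphi(w)=w_1^2E_1+w_2^2E_2+w_3^2E_3+w_2w_3U_1+w_3w_1U_2+w_1w_2U_3
\]
{\em adapted} if, for $a=1,2,3$, it parametrizes $S_a$ by the line $\lambda_a=\{w_a=0\}$. Its six coefficients then form a basis of $V$.

Adapted maps exist. Take for $E_1,E_2,E_3$ lifts of $P_{23},P_{13},P_{12}$. Choose $U_1\in\Pi_1$ orthogonal to $E_2,E_3$ with $\langle U_1,U_1\rangle=-2\langle E_2,E_3\rangle$, and choose $U_2,U_3$ likewise.

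For $m\ge4$, the points $P_{1m},P_{2m},P_{3m}$ are the images under $\varphi$ of
\begin{equation}\label{three}
(0,x_m,1),\qquad(1,0,y_m),\qquad(z_m,1,0)
\end{equation}
for certain non-zero $x_m,y_m,z_m$. Thus $\Pi_m$ has the basis
\[
U_1+x_mE_2+x_m^{-1}E_3,\qquad U_2+y_m^{-1}E_1+y_mE_3,\qquad U_3+z_mE_1+z_m^{-1}E_2.
\]
Put $h_m=x_my_mz_m$. For distinct $l,m\ge4$, the spaces $\Pi_l$ and $\Pi_m$ share a non-zero vector, so the three differences of their basis vectors are dependent. The determinant of these differences with respect to $E_1,E_2,E_3$ is
\[
(x_l-x_m)(y_l-y_m)(z_l-z_m)\Bigl(1-\frac1{h_lh_m}\Bigr).
\]
The first three factors are non-zero because the points are distinct. Hence
\begin{equation}\label{hh}
h_lh_m=1\qquad(l\ne m).
\end{equation}
The determinant of the vectors (\ref{three}) is $h_m+1$. So they lie on a line $\lambda_m$ of $\R P^2$ exactly when $h_m=-1$.

If $n\ge6$, then (\ref{hh}) forces all $h_m$ to have the same value $\pm1$. Reversing the sign of $U_1$ reverses all $x_m$, so we may assume that this value is $-1$. Under the other hypothesis, let the given octahedron have labels $1,2,3,4$. It is equivalent to a Veronese configuration, which provides an adapted map with $\langle\varphi,\varphi\rangle\equiv0$ and $h_4=-1$. Again (\ref{hh}) gives $h_m=-1$ for all $m$.

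In both cases there are $n$ distinct lines $\lambda_a$ such that $\varphi(\lambda_a)$ spans $\Pi_a$. Since the coefficients of $\varphi$ are a basis, $\Pi_a\cap\Pi_b$ is one-dimensional and is spanned by $\varphi(\lambda_a\cap\lambda_b)$. This vector therefore represents $P_{ab}$. In particular, no three of the lines are concurrent.

If $n\ge6$, the quartic $\langle\varphi,\varphi\rangle$ vanishes at $n-1\ge5$ points of each line. It thus vanishes on more than four lines, and hence identically. In both cases, then, $\varphi$ maps the connected set $\R^3\setminus\{0\}$ into one half of the null cone. Lemma \ref{quad} completes the proof.
\end{proof}

The second lemma combines a count of parameters, as in Guth \& Katz (2010), with the classical description of the circles on a cyclide by a pencil of quadrics (see Pottmann {\it et al.} 2011).

\begin{lemma}\label{ten}{\bf (Ten circles)}
A configuration of type $(2,n)$ with $n\ge10$ which lies in a 3-sphere is planar.
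\end{lemma}

\begin{proof}
Suppose otherwise. Any three of the circles $S_1,\ldots,S_n$ contain an octahedron, so by lemma \ref{gen} no three lie on a 2-sphere. No two coincide, since a third would then meet them twice and lie on a 2-sphere with them.

Let $Q$ be the quadratic form of $\R^{4,1}$ and let $R=\R[x_0,\ldots,x_4]/(Q)$. The quotient of a polynomial ring by a non-degenerate quadratic form in at least five variables is a unique factorization domain (Nagata 1957), so $R$ is one.

The cubic forms in $R$ form a space of dimension $35-5=30$. On a circle they restrict to binary sextics. A cubic which vanishes on $S_1,\ldots,S_{m-1}$ already has $m-1$ distinct zeros on $S_m$, so vanishing on $S_m$ imposes at most $\max(8-m,0)$ further conditions. The total is at most $28$. Hence two independent cubics $f,g$ vanish on all $n$ circles.

Let $h$ be their greatest common divisor, of degree $e\le2$. The coprime forms $f/h$ and $g/h$ cut the complex quadric $Q=0$ in a curve of degree at most $2(3-e)^2$. This curve contains at most $(3-e)^2$ of the circles, and $h$ vanishes on all the others. If $e=0$, then $n\le9$. If $e=1$, at least six circles lie on a 2-sphere. Therefore $e=2$, and $h$ vanishes on at least nine circles.

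Regard $h$ as a quadratic form on $\R^5$ which is not a multiple of $Q$. On the span $\Pi$ of each of these circles, $h=\lambda Q$ for some real $\lambda$. Let $n_\lambda$ be the number of circles belonging to $\lambda$, and let $\mu_\lambda$ be the multiplicity of $\lambda$ as a root of the quintic $\det(h-\lambda Q)$. Let $K$ be the kernel of $h-\lambda Q$, so that $\mu_\lambda\ge\dim K$. If $n_\lambda>0$, then $h-\lambda Q$ vanishes on a three-dimensional space, and so has at most two positive and at most two negative squares. There are three cases.

\medskip\noindent
{\bf Case 1:} The rank is at most two. The real zeros lie in two hyperplanes, each containing at most two circles. Thus $n_\lambda\le4\le2\mu_\lambda-2$.

\medskip\noindent
{\bf Case 2:} The rank is three. Each $\Pi$ contains $K$, and any two meet exactly in $K$. As $K$ contains at most two points of the sphere, three circles cannot meet pairwise in distinct points. Thus $n_\lambda\le2\le2\mu_\lambda-2$.

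\medskip\noindent
{\bf Case 3:} The signature is $(2,2)$. Each $\Pi$ contains the line $K$ and belongs to one of two rulings. Two members of a ruling meet exactly in $K$. Hence a ruling contains at most two of the circles, and at most one unless $Q$ vanishes on $K$. The derivative of the quintic at $\lambda$ is a multiple of the value of $Q$ on a generator of $K$, so $\mu_\lambda\ge2$ in the latter event. Thus $n_\lambda\le2\mu_\lambda$.

\medskip
The quintic has a smallest real root $\lambda_0$. For $\lambda<\lambda_0$, the form $h-\lambda Q$ has signature $(4,1)$. At $\lambda_0$ it therefore has at most one negative square, and case 3 does not occur there. It follows that $n_{\lambda_0}\le2\mu_{\lambda_0}-2$, also if $n_{\lambda_0}=0$. Summation gives $\sum n_\lambda\le2\cdot5-2=8$, a contradiction.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Theorem \ref{class} shows that (a) implies (b), and (b) implies (c). All statements are invariant under complementation, so we may assume $k\le n-k$. For each $(k-2)$-set $D$, let $\C_D$ be the subconfiguration of type $(2,n-k+2)$ formed by the sets containing $D$. By lemma \ref{gen}, it spans the same sphere as $\C$.

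\medskip\noindent
{\bf Step 1:} {\em If every $\C_D$ is a generalized Clifford configuration, then so is $\C$.}

This is trivial for $k=2$, so let $k\ge3$. Let $A,A'$ be adjacent and put $I=A\cap A'$. By theorem \ref{uniq} applied to the $\C_D$, and since stars have dimension at most three, the tangent lines at each point span a three-dimensional space.

For $c\in I$, the configuration $\C_{I\setminus\{c\}}$ provides an isometry $T_c$ between these spaces at $P_A$ and $P_{A'}$. It matches the tangent lines with label $c$ and those with labels outside $I$. The latter are $n-k+1\ge4$ lines in general position, and so determine a linear map up to a factor. Hence the $T_c$ agree up to sign, and each of them matches all $n$ lines. Since the $k$-sets are connected under adjacency, (a) follows.

\medskip\noindent
{\bf Step 2:} {\em Each of (i) and (ii) implies (a).}

The number of circles $S_a$ in $\C_D$ is $n-k+2=r+1$. Under (i), lemmas \ref{six} and \ref{verangle} apply to every $\C_D$, and step 1 gives (a). Under (ii), lemma \ref{ten} shows that $\C_D$ does not lie in a 3-sphere, so (i) holds.

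\medskip\noindent
{\bf Step 3:} {\em (c) implies (a).}

By lemma \ref{gen} and corollary \ref{mv}, the given octahedron is a generalized Clifford configuration and $\C$ spans a 4-sphere. Lemma \ref{six} settles $k=2$, and step 2 settles $r\ge5$. Only the type $(3,6)$ remains.

There, an octahedron is specified by the label $c$ which belongs to all its sets and the label $e$ which belongs to none. Those with a given $c$ lie in a subconfiguration of type $(2,5)$, and those with a given $e$ in one of type $(3,5)$. By lemma \ref{six} and complementation, the Clifford property persists when either label is changed. It thus holds for all octahedra. Lemma \ref{six} and step 1 now give (a).

\medskip\noindent
{\bf Step 4:} {\em The exceptional types.}

Take a configuration (\ref{model}) of type $(3,6)$, with lifts spanning $V=\R^{5,1}$. Fix a 3-set $A$ with complement $A^c$. The circles through $P_A$ and through $P_{A^c}$ span hyperplanes $H=\ker\alpha$ and $H'=\ker\alpha'$ of $V$. Every 3-set is within distance $1$ of $A$ or $A^c$, so all twenty lifts lie in $H\cup H'$. They therefore remain null for the form
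\[
\langle p,q\rangle_\varepsilon=\langle p,q\rangle+\varepsilon\bigl(\alpha(p)\alpha'(q)+\alpha'(p)\alpha(q)\bigr).
\]
For small $\varepsilon\ne0$ this form is Lorentzian. Linear dependences are unchanged, so we obtain a new configuration of type $(3,6)$ which spans a 4-sphere.

Consider an octahedron containing $A$, and let $p$ be the lift of the vertex opposite to $A$. Its other five lifts span $H$, while $p\in H'\setminus H$. The form has not changed on $H$, so neither has the star of $A$.

Suppose that the new octahedron is a generalized Clifford configuration. By theorem \ref{uniq}, it is equivalent to the old one. The scale factors relating the two Gram matrices equal $1$ on the five lifts in $H$. Hence $\langle p,\cdot\rangle_\varepsilon$ is proportional to $\langle p,\cdot\rangle$ on $H$. Their difference is $\varepsilon\alpha(p)\alpha'$, so
\[
\alpha'=c\,\langle p,\cdot\rangle+c'\alpha
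\]
for some constants $c,c'$. Evaluation at $p$ gives $c'=0$, whence $H'=p^\perp$. This is impossible, since $p^\perp$ contains only one null line and $H'$ contains whole circles.

The new octahedron is therefore not a generalized Clifford configuration. It lies in subconfigurations of each of the four types, and these span a 4-sphere by lemma \ref{gen}.
\end{proof}

For $k=2$, the result has a particularly simple form.

\begin{corollary}
Ten or more circles in $\R^d$ which meet pairwise in distinct points lie on a 2-sphere or on a M\"obius image of the Veronese surface.
\end{corollary}

We do not know whether the bound $r\ge9$ in (ii) is optimal. The only cases left undecided are non-planar configurations in a 3-sphere with $5\le r\le8$. By theorem \ref{class}, such configurations, if they exist, are not of Clifford type.

\section{The quaternionic discrete Schwarzian KP equation}

Formula (\ref{model}) extends to the root lattice
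\[
Q(A_{n-1})=\Bigl\{m\in\mathbb Z^n:\ \sum_a m_a=0\Bigr\}
\]
by setting
\[
P(m)=\prod_{a=1}^n(t_a-X)^{m_a}(\infty).
\]
Since the factors commute, each octahedron of the lattice is mapped to an image under $GL(2,\HH)$ of an octahedron in lemma \ref{cone}. It therefore obeys (\ref{M1}), so that $P$ solves the quaternionic dSKP equation in all lattice directions.

By (\ref{ruled}), the points $P(m-e_i+e_j)$ lie on one circle when $i$ is fixed and $j$ varies, and also when $j$ is fixed and $i$ varies. Thus both families of simplices of the lattice are mapped to circles. In a Desargues map (Doliwa 2011), by comparison, one of the two families is mapped to lines.

Theorems \ref{class} and \ref{main} provide a converse on each cell of the lattice. Let $3\le k\le n-3$ and $n\ge7$. Then every configuration of type $(k,n)$ which does not lie in a 3-sphere is, up to a M\"obius transformation, a cell of one of these lattices. For such configurations, the quaternions, the equality of angles and the lattice equation are all consequences of the incidences of points and circles.

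\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Affolter, N. C., de Tili\`ere, B. \& Melotti, P. 2022 The Schwarzian octahedron recurrence (dSKP equation) II: geometric systems. arXiv:2208.00244.
\item Bogdanov, L. V. \& Konopelchenko, B. G. 1998 Analytic-bilinear approach to integrable hierarchies. II. {\it J. Math. Phys.} {\bf 39}, 4701--4728.
\item Clifford, W. K. 1871 A synthetic proof of Miquel's theorem. {\it Oxford, Cambridge and Dublin Messenger of Math.} {\bf 5}, 124--141.
\item Doliwa, A. 2010 Desargues maps and the Hirota--Miwa equation. {\it Proc. R. Soc.} A {\bf 466}, 1177--1200.
\item Doliwa, A. 2011 The affine Weyl group symmetry of Desargues maps and of the non-commutative Hirota--Miwa system. {\it Phys. Lett.} A {\bf 375}, 1219--1224.
\item Doliwa, A. \& Kosiorek, J. 2019 Quadrangular sets in projective line and in Moebius space, and geometric interpretation of the non-commutative discrete Schwarzian Kadomtsev--Petviashvili equation. arXiv:1903.11952.
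\item Eisenbud, D. \& Harris, J. 1982 {\it Curves in projective space}, Presses de l'Universit\'e de Montr\'eal.
\item Godt, W. 1896 Ueber eine merkw\"urdige Kreisfigur. {\it Math. Ann.} {\bf 47}, 564--572.
\item Guth, L. \& Katz, N. H. 2010 Algebraic methods in discrete analogs of the Kakeya problem. {\it Adv. Math.} {\bf 225}, 2828--2839.
\item Hertrich-Jeromin, U. 2003 {\it Introduction to M\"obius differential geometry}, Cambridge University Press.
\item King, A. D. \& Schief, W. K. 2012 Clifford lattices and a conformal generalization of Desargues' theorem. {\it J. Geom. Phys.} {\bf 62}, 1088--1096.
\item Koll\'ar, J. 2016 Quadratic solutions of quadratic forms. arXiv:1607.01276.
\item Konopelchenko, B. G. \& Schief, W. K. 2002 Menelaus' theorem, Clifford configurations and inversive geometry of the Schwarzian KP hierarchy. {\it J. Phys. A: Math. Gen.} {\bf 35}, 6125--6144.
\item Longuet-Higgins, M. S. 1972 Clifford's chain and its analogues in relation to the higher polytopes. {\it Proc. R. Soc. Lond.} A {\bf 330}, 443--466.
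\item Nagata, M. 1957 A remark on the unique factorization theorem. {\it J. Math. Soc. Japan} {\bf 9}, 143--145.
\item O'Grady, K. G. 2010 EPW-sextics: taxonomy. arXiv:1007.3882.
\item Pottmann, H., Shi, L. \& Skopenkov, M. 2011 Darboux cyclides and webs from circles. arXiv:1106.1354.
\item Schief, W. K. \& Konopelchenko, B. G. 2009 A novel generalization of Clifford's classical point-circle configuration. Geometric interpretation of the quaternionic discrete Schwarzian Kadomtsev--Petviashvili equation. {\it Proc. R. Soc.} A {\bf 465}, 1291--1308 (arXiv:0810.5668).
\item Ziegenbein, P. 1941 Konfigurationen in der Kreisgeometrie. {\it J. reine angew. Math.} {\bf 183}, 9--24.
\end{list}

\end{document}
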